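# Capture or Scattering: Phase Laws for Soliton Collisions in the Double Field sine-Gordon System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the double field sine-Gordon system indicate that the phases of the wave packets trapped by two solitons can decide whether the solitons scatter or fuse. We prove that this happens when the coupling $\alpha$ is close to 2, and we compute the dependence on the phases. As $\alpha\to2$ at fixed excitation energy, the field equations reduce to four relativistic particles joined by strings. The reduction holds through repeated kink collisions, and no energy is radiated in the limit. For equal phases we obtain the exact capture window at every speed. Opposite phases and high speeds lead to scattering. In slow collisions, capture occurs when the cosine of the phase difference is positive, so its probability for random phases tends to $1/2$.

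**Keywords:** sine-Gordon, soliton, internal mode, phase, capture, confinement.

## I. Introduction

Kinks of the sine-Gordon (SG) equation leave a collision with their velocities unchanged. In non-integrable models, kinks can store energy in internal oscillations, and the outcome of a collision may depend on the state of these oscillations.

Mohammadi and Riazi [1] introduced a symmetric system of two SG fields with coupling $\alpha$. It has horizontal ($H$), vertical ($V$) and diagonal ($D$) solitons, which can trap wave packets when $0<\alpha<2$. Their simulations showed that changing only the phases of the packets can turn $H$–$V$ scattering into capture, meaning the formation of a $D$-soliton. They also observed that the effect fades at high speed.

Related effects have since been found numerically for wobbling $\phi^4$ kinks [2], in a two-component model [3] and in the complex SG model [4]. The last of these works leaves an analytical relation between phase and critical velocity open. Rigorous results cover a single front accelerated by unequal vacua [5], the stability of SG two-solitons [6], and the nearly elastic collision of two slow $\phi^6$ kinks [7]. We know of no earlier proof that an internal phase changes the topological charges of the products of a kink collision.

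Here we give such a proof for the system of Ref. [1], together with explicit laws for the outcome. Near $\alpha=2$, each soliton is a pair of half-kinks bound by a constant force. This picture is familiar from kink confinement [8], strings with massive ends [9] and string-flip models of meson scattering [10]. We derive it from the field equations, collisions included. The proof uses a higher SG charge as a Lyapunov functional, an idea taken from Refs. [11,12], and weak limits of conservation laws, as in Ref. [13].

The results are asymptotic. We fix the excitation energy, which may be arbitrarily small, and let $\alpha\to2$. The fields are controlled up to any fixed multiple of the time $1/(2-\alpha)$. This includes any prescribed number of oscillations after the products have separated, and the words capture and scattering refer to this time range.

Section II sets up the equations and proves the basic identity. Section III describes the excited solitons, and Section IV proves the particle limit. The phase laws are derived in Section V and summarized in Section VI.

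## II. DYNAMICAL EQUATIONS AND ALMOST CONSERVED CURRENTS

The Lagrangian density of Ref. [1] is

$$
\mathcal L=\tfrac12\partial_\mu\phi\,\partial^\mu\phi+\tfrac12\partial_\mu\psi\,\partial^\mu\psi-\sin^2\phi-\sin^2\psi+\alpha\sin^2\phi\sin^2\psi .
$$

Put $p=\phi+\psi$, $q=\phi-\psi$ and $\kappa=(2-\alpha)/\alpha$, and rename $\sqrt\alpha\,(t,x)$ as $(t,x)$. The field equations become exactly

$$
\Box p+\sin p\cos p=-\kappa\sin p\cos q,\qquad
\Box q+\sin q\cos q=-\kappa\sin q\cos p. \tag{1}
$$

The energy density is $\varepsilon=\varepsilon_p+\varepsilon_q+\kappa(1-\cos p\cos q)$, where $\varepsilon_p=\frac12(p_t^2+p_x^2+\sin^2p)$.

We consider $H^2\times H^1$ perturbations of smooth steps with $\cos p,\cos q\to1$ as $x\to\pm\infty$. These solutions are global. The identities below extend to them from smooth solutions by approximation.

All definitions are made for $p$ and apply equally to $q$. Write

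$$
\partial_\pm=\partial_t\pm\partial_x,\quad w=\partial_+p,\quad z=\partial_-p,\quad S=\sin p,\quad C=\cos p,\quad \sigma=\cos q .
$$

With $f=-\kappa\sigma S$, the equation reads $\partial_-w=\partial_+z=-SC+f$. The densities $n=\frac12(w^2+S^2)$ and $\tilde n=\frac12(z^2+S^2)$ satisfy $n+\tilde n=2\varepsilon_p$ and

$$
n_t=\tfrac12(w^2-S^2)_x+wf,\qquad \tilde n_t=\tfrac12(S^2-z^2)_x+zf. \tag{2}
$$

Let $N=\int n\,dx$ and $M=\int_{-\infty}^x n\,dx'-N/2$. Define $\tilde N$ and $\tilde M$ from $\tilde n$ in the same way. At bounded energy we have, uniformly in $x$,

$$
\partial_+M=w^2+O(\kappa),\qquad \partial_-M=-S^2+O(\kappa),\qquad \partial_+\tilde M=S^2+O(\kappa). \tag{3}
$$

The next charge of the SG hierarchy is $J=\int j\,dx$, where

$$
j=W^2-w^4+w^2\cos2p,\qquad W=2w_x-SC=\partial_+w-f .
$$

Its balance law follows from $\partial_-\partial_+w=-w\cos2p+\partial_+f$:

$$
\partial_-\big[(\partial_+w)^2-w^4\big]+\partial_+\big[w^2(\cos2p+\kappa\sigma C)\big]
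=\kappa\big[3\sigma w^3S+(w^2C-2S\partial_+w)\partial_+\sigma\big]. \tag{4}
$$

One combination of the three charges is a sum of squares. It will measure radiation, even while two kinks overlap.

**Lemma 1.** *Let $b=N/\tilde N$, $\rho_1=W+Mw+bS$ and $\rho_2=Cw+MS-bz$. Then*

$$
\mathcal D:=J+\frac{N^3}{6}-\frac{2N^2}{\tilde N}=\int(\rho_1^2+\rho_2^2)\,dx , \tag{5}
$$

*and at every point*

$$
\big|w^2+M^2-\tfrac14N^2+2b(1-C)\big|\le\sqrt{2N\mathcal D}. \tag{6}
$$

*Proof.* Put $R_1=W+Mw$ and $R_2=Cw+MS$. Using only $M_x=n$ and $w-z=2p_x$, expansion gives

$$
R_1^2+R_2^2=j+\big(\tfrac23M^3+2Mw^2\big)_x \tag{7}
$$

and $SR_1-zR_2=2(wS-MC)_x$. The integral in (5) is therefore $J+N^3/6-4bN+2b^2\tilde N$, which equals $\mathcal D$.

Similarly, $w\rho_1+S\rho_2=(w^2+M^2-2bC)_x$. Integrating from $-\infty$ and applying the Cauchy–Schwarz inequality gives (6). ∎

## III. SINGLE SOLITONS AND THEIR INTERNAL MOTION

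Let $K(x)=2\arctan e^x$. At $\kappa=0$, the half-kink of rapidity $\xi$ is $K(x\cosh\xi-t\sinh\xi)$. With $a=e^{-\xi}$, it has $w=aS$, $z=-S/a$ and $M=-aC$. Hence $R_1=R_2=0$, and

$$
N=2a,\qquad \tilde N=2/a,\qquad J=-4a^3/3 .
$$

Antikinks have the same three charges. Adding these values shows that $\mathcal D\to0$ for two half-kinks, of either sign, whose distance tends to infinity.

An $H$- or $V$-soliton contains one half-kink of each field. A $D$-soliton contains two half-kinks of the same field and the same sign.

In the units of Ref. [1], the trapped packet is the Pöschl–Teller state $\operatorname{sech}^{\nu}(\sqrt2x)$, with $\nu(\nu+1)=\alpha$ and frequency $\omega_o^2=2(1-\nu^2)$. As $\alpha\to2$, it becomes the relative displacement of the two half-kinks. Between displaced half-kinks $\cos p\cos q=-1$, which costs energy $2\kappa$ per unit length.

This suggests the slow variables $(\tau,y)=\kappa(t,x)$ and the particle system

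$$
\dot y_i=\frac{P_i}{E(P_i)},\qquad \dot P_i=\prod_{k\ne i}\operatorname{sgn}(y_k-y_i),\qquad E(P)=\sqrt{1+P^2}, \tag{8}
$$

where a dot denotes $d/d\tau$. Particles 1 and 2 belong to $p$, particles 3 and 4 belong to $q$, and $P_i=\sinh\xi_i$. One string joins the two leftmost particles and another joins the two rightmost.

We call an orbit *regular* if any two particles at the same position have different velocities. A regular orbit is determined by its initial data and has finitely many crossings in a bounded time interval.

Almost every orbit is regular. Indeed, the excluded states have codimension two, and the flow preserves volume and has bounded speed. Sampling at time intervals $h$ shows that a bounded set of data reaching these states within a given time has measure $O(h^2/h)$ for every small $h$.

Consider now an isolated pair. Its total momentum $\Pi$ and its energy $\mathcal E$, which includes the string length, are conserved. When its members cross, their momenta are $P_\pm=\sinh(\beta\pm\eta)$, where

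$$
(\mathcal E,\Pi)=2\cosh\eta\,(\cosh\beta,\sinh\beta).
$$

Thus $\tanh\beta$ is the velocity of the soliton. The excitation energy is the fraction $\cosh\eta-1$ of its rest energy.

Successive crossings are separated in the $(\tau,y)$ plane by the vector

$$
\begin{aligned}
\mathbf s=(T_{1/2},\Delta)&=\big(P_+-P_-,\ E(P_+)-E(P_-)\big)\\
&=2\sinh\eta\,(\cosh\beta,\sinh\beta)=(\mathcal E,\Pi)\sqrt{1-\frac{4}{\mathcal E^2-\Pi^2}} .
\end{aligned}\tag{9}
$$

The right edge of the pair consists of arcs $y=h_k-E(\tau-\tau_k)$. On each arc the momentum $\tau_k-\tau$ decreases from $P_+$ to $P_-$. The centres $(\tau_k,h_k)$ advance by $\mathbf s$. The left edge consists similarly of arcs $y=h'_k+E(\tau-\tau'_k)$.

**Lemma 2.** *Suppose that at some instant the right member of an isolated pair is at $y_0$ with momentum $-P<0$, and the other member has nonpositive momentum. Then the pair lies strictly to the left of $y_0$ at all later times.*

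*Proof.* The current arc is descending. If $P_+\le0$, all later arcs descend as well. Otherwise $|P_-|=P_++|\Pi|\ge P_++P$, and strict convexity gives $E(P_-)-E(P_+)>E(P)-1$. The tops of all later arcs are then at most $y_0+E(P)-1+\Delta<y_0$. ∎

## IV. THE PARTICLE LIMIT

Given an orbit of (8), put

$$
K_i=K\big((x-y_i(0)/\kappa)\cosh\xi_i(0)-t\sinh\xi_i(0)\big).
$$

We take as initial data the values and time derivatives at $t=0$ of

$$
p=K_1+K_2,\qquad q=K_3-K_4 . \tag{10}
$$

Any error tending to zero in $H^2\times H^1$ as $\kappa\to0$ may be added.

**Theorem 1.** *Let the orbit be regular on $[0,T]$, with $y_1(0)\ne y_2(0)$ and $y_3(0)\ne y_4(0)$. For every $\tau\in[0,T]$, the solution of (1) has the following limits as $\kappa\to0$.*

*(i) Uniformly outside any neighbourhood of the particles, $p$ tends to $0$, $\pi$ and $2\pi$ to the left of, between and to the right of particles 1 and 2. Likewise, $|q|$ tends to $\pi$ between particles 3 and 4 and to $0$ elsewhere.*

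*(ii) As a measure in $y$, the energy $\varepsilon\,dx$ tends weakly to*

$$
2\sum_iE(P_i)\,\delta_{y_i}+2\cdot\mathbf 1_{\rm strings}\,dy .
$$

*Proof.* Implicit constants depend only on the initial particle data and on $T$. In particular, they do not depend on the current distances between the particles.

**Step 1: compactness.** The energy is bounded. By the light-cone energy inequality, its part outside a fixed bounded $y$-interval tends to zero. Equation (2) gives $|\dot N|\le N$ and $|\dot{\tilde N}|\le\tilde N$, so both charges stay bounded away from zero.

Let $\hat J$ be the integral of the density in (4). Using $\|w\|_\infty^2\le\|w\|_2\|w_x\|_2$, we obtain

$$
\hat J\ge\|w_x\|_2^2-O(1),\qquad |d\hat J/d\tau|\lesssim1+\|w_x\|_2 .
$$

By Gronwall's inequality, $w$ is bounded in $H^1$ and hence in $L^\infty$. It follows that $\hat J-J=O(\kappa)$. Along a subsequence, $N,\tilde N,J,b$ and $\mathcal D$ converge uniformly to Lipschitz functions of $\tau$, for which we keep the same names.

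Put $\Gamma(p)=\int_0^p|\sin u|\,du$. Its first derivatives in $t$ and $x$ are bounded by $\varepsilon_p$. Together with (3), this shows that $\Gamma(p)$, $C$, $M$ and $\tilde M$ have bounded variation in $y$ and are uniformly Lipschitz in $\tau$ with values in $L^1_{\rm loc}(dy)$. We may assume that they converge in $C([0,T];L^1_{\rm loc})$.

Call the last three limits $c$, $m$ and $\tilde m$. Since $\int(w^2+S^2)\,dy=O(\kappa)$, we have $c=\pm1$. We shall prove that for all $\tau\in[0,T]$,

$$
\begin{gathered}
\mathcal D=0,\qquad c=\prod_{i=1,2}\operatorname{sgn}(y-y_i),\\
m=\sum_{i=1,2}e^{-\xi_i}\operatorname{sgn}(y-y_i),\qquad
\tilde m=\sum_{i=1,2}e^{\xi_i}\operatorname{sgn}(y-y_i),
\end{gathered}\tag{11}
$$

and likewise for $q$. These relations hold at $\tau=0$, and the set of times at which they hold is closed. Let $[0,\tau_*]$ be the largest interval on which they hold for both fields, and suppose $\tau_*<T$.

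**Step 2: $\mathcal D$ controls the radiation.** Fix a time shortly after $\tau_*$, so that $\sqrt{2N\mathcal D}<2b$. By (6), for almost every $y$ we have $c=-1$ exactly when $m^2<N^2/4-2b$. Since $m$ is monotone, the set $I=\{c=-1\}$ is an interval.

Suppose $I=(Y_1,Y_2)$ is nonempty. At $Y_i$, the function $c$ jumps by $-2s_i$, where $s_1=1$ and $s_2=-1$. Denote the jumps of $m$ and $\tilde m$ there by $2a_i$ and $2\tilde a_i$.

For $a>0$, $s=\pm1$ and $A=sa$, we have the Bogomolny identity

$$
\frac na+a\tilde n+2sC_x=\frac1{2a}(w-AS)^2+\frac a2\Big(z+\frac SA\Big)^2. \tag{12}
$$

It implies $a_i/a+a\tilde a_i\ge2$ for all $a>0$, and thus $a_i\tilde a_i\ge1$. In particular, $a_i$ is bounded above and away from zero.

Choose a common continuity point $y_0\in I$ of $m$ and $\tilde m$. Let $N_1$ and $N_2$ be the masses of $\partial_ym$ on its left and right. There are points $x_\kappa$ with $\kappa x_\kappa\to y_0$ and $w(x_\kappa)\to0$.

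Apply (7) on each side of $x_\kappa$, using the primitive of $n$ that has opposite values at the two ends of that half-line. In the limit this gives $J\ge-(N_1^3+N_2^3)/6$, and therefore

$$
\mathcal D\ge\frac{NN_1N_2}{2\tilde N}\Big(\tilde N-\frac4{N_1}-\frac4{N_2}\Big).
$$

The factor in parentheses is the sum of the nonnegative terms $\tilde N-2\tilde a_1-2\tilde a_2$, $2(\tilde a_i-1/a_i)$ and $2/a_i-4/N_i$, for $i=1,2$. Each is therefore $O(\mathcal D)$, so

$$
\tilde a_i=\frac1{a_i}+O(\mathcal D),\quad N=2(a_1+a_2)+O(\mathcal D),\quad \tilde N=2(\tilde a_1+\tilde a_2)+O(\mathcal D). \tag{13}
$$

Consequently $b=a_1a_2+O(\mathcal D)$, and the limit of $\varepsilon_p\,dx$ has mass $O(\mathcal D)$ away from $Y_1$ and $Y_2$.

**Step 3: jump relations.** While $I$ is nonempty, its endpoints are locally Lipschitz, because $c$ is Lipschitz with values in $L^1$. Fix one endpoint $Y$ and omit its index.

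If $|g|\lesssim\varepsilon_p$, the measures $g\,dx\,d\tau$ converge along a subsequence to a measure $\mu_\tau(dy)\,d\tau$. Write $[g]=\mu_\tau(\{Y\})$.

We use the jump formula for functions of bounded variation [14]. If such a function jumps by $\iota$ across $y=Y(\tau)$, its derivative $\partial_\tau\pm\partial_y$, restricted to that curve, is $\iota(\pm1-\dot Y)\,d\tau$.

The $O(\kappa)$ terms in (3) give bounded densities in $(\tau,y)$, which put no mass on the curve. Computing $[S^2]$ in the two ways offered by (3) yields

$$
a(1+\dot Y)=\tilde a(1-\dot Y) \tag{14}
$$

for almost every $\tau$. Applying the jump formula to $C$, $C-C^3/3$ and $2C^3/3-C$ gives

$$
\begin{gathered}
[Sw]=2s(1-\dot Y),\qquad [Sz]=-2s(1+\dot Y),\qquad [S^3w]=\tfrac23[Sw],\\
[Sw\cos2p]=-\tfrac13[Sw],\qquad [Sz\cos2p]=-\tfrac13[Sz].
\end{gathered}\tag{15}
$$

**Step 4: passage through a collision.** Put $\lambda_i=e^{-\xi_i(\tau_*)}$ and $v_i=\tanh\xi_i(\tau_*)$. We claim that for small $h>0$, the interval $I(\tau_*+h)$ is nonempty and has the endpoints

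$$
y_i(\tau_*)+v_ih+o(h),\qquad i=1,2. \tag{16}
$$

Suppose first that $\lambda_1=\lambda_2$. Regularity then gives $y_1(\tau_*)\ne y_2(\tau_*)$, so $I$ stays nonempty. By (13), $a_1+a_2\to2\lambda_1$ and $a_1a_2\to\lambda_1^2$ as $h\to0$. Thus $a_i\to\lambda_1$, and (14) proves the claim.

Now let $\lambda_1\ne\lambda_2$. This case includes a collision at $\tau_*$. Define

$$
\zeta=M+iw,\qquad u=\lambda_1+\lambda_2e^{-ip},\qquad Z=\zeta/u,\qquad L=\partial_++\lambda_1^2\partial_- .
$$

Here $|u|\ge|\lambda_1-\lambda_2|$, and $L$ is a multiple of $\partial_t+v_1\partial_x$. The function $Z$ is modelled on one of the single kinks in Bianchi's superposition formula. We show that it travels through the collision with velocity $v_1$.

On $[\tau_*,\tau_*+h]$, the quantities $\sqrt{\mathcal D}$, $|N-2\lambda_1-2\lambda_2|$ and $|b-\lambda_1\lambda_2|$ are bounded by some $\delta=O(\sqrt h)+o_{\kappa\to0}(1)$. Equation (3) and the definitions of $\rho_1,\rho_2$ give

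$$
\partial_+\zeta\simeq-iw\zeta-i\lambda_1\lambda_2S,\qquad
\partial_-\zeta\simeq-iSe^{-ip},\qquad
\lambda_1\lambda_2z\simeq\operatorname{Im}(e^{ip}\zeta).
$$

The sign $\simeq$ allows an error $O(|\rho_1|+|\rho_2|+\delta|S|+\delta|z|+\kappa)$. Hence

$$
L\zeta\simeq-iw\zeta-i\lambda_1Se^{-ip}\bar u,\qquad
Lu\simeq-ie^{-ip}\operatorname{Im}(e^{ip}u\zeta).
$$

Since $\operatorname{Im}(e^{ip}u\zeta)-e^{ip}uw=\lambda_1S\bar\zeta$, we obtain

$$
u^2LZ\simeq i\lambda_1Se^{-ip}\big(|\zeta|^2-|u|^2\big). \tag{17}
$$

By (6), $|\zeta|^2-|u|^2=O(\delta)$ uniformly in $x$.

Let $\chi$ be smooth, with $\chi=-1$ on $(-\infty,-1/2]$ and $\chi=1$ on $[1/2,\infty)$. For small $\delta$, wherever $\chi'(\operatorname{Re}Z)\ne0$ we have

$$
\tfrac12\le|\operatorname{Im}Z|\lesssim|w|+|S| .
$$

This set has bounded length in $x$ because the energy is bounded. Thus (5) and (17) give

$$
\int|L\chi(\operatorname{Re}Z)|\,dx\lesssim\delta+\kappa .
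$$

The limit of $\chi(\operatorname{Re}Z)$ is $c_1=\operatorname{sgn}\big(m/(\lambda_1+\lambda_2c)\big)$. At $\tau_*$ it equals $\operatorname{sgn}(y-y_1(\tau_*))$, by (11). Integrating along lines of velocity $v_1$, we find

$$
\big\|c_1(\tau_*+h)-\operatorname{sgn}\big(y-y_1(\tau_*)-v_1h\big)\big\|_{L^1(dy)}=O(h^{3/2}).
$$

Exchanging the indices gives the same estimate for a function $c_2$, and $c_1c_2=c$. Since $I$ is an interval and $v_1\ne v_2$, the claim follows.

By (16) and regularity, the four endpoints of the two fields are distinct on some interval $(\tau_*,\tau_*+h_0)$. They also have the same order as the particles. We work on this interval from now on.

**Step 5: no radiation is produced.** Let $G$ be the sum of the limiting $\mathcal D$ for the two fields. We prove that $|\dot G|\lesssim G$. Let $\sigma_i=\pm1$ be the limit of $\cos q$ near $Y_i$, and put $F_i=s_i\sigma_i$. This is the force in (8).

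Fix $\tau$, and take small neighbourhoods of $Y_1$ and $Y_2$ that avoid the endpoints of $q$. Inside them, the energy of $q$ is $O(G)+o(1)$ by Step 2. This energy bounds the variation of $\sigma$. Since also $\sin^2q\le2|\sigma-\sigma_i|$, we get there

$$
\|\sigma-\sigma_i\|_\infty+\|\partial_+\sigma\|_2\lesssim G+o(1).
$$

Outside these neighbourhoods, $w$ and $S$ are $O(\sqrt G)+o(1)$ in $H^1(dx)$. This follows from Step 2 and $2w_x=\rho_1-Mw-bS+SC$.

In both regions, the term $(w^2C-2S\partial_+w)\partial_+\sigma$ in (4) therefore has integral $O(G)+o(1)$. In the other source terms of (2) and (4), we may replace $\sigma$ by a continuous function of $(\tau,y)$ equal to $\sigma_i$ near each curve, with the same error. Integrating in time and passing to the limit gives, almost everywhere,

$$
\begin{gathered}
\dot N=-2\sum_iF_i(1-\dot Y_i)+O(G),\qquad
\dot{\tilde N}=2\sum_iF_i(1+\dot Y_i)+O(G),\\
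\dot J=3\sum_i\sigma_i[w^3S]_i+O(G).
\end{gathered}\tag{18}
$$

To evaluate $[w^3S]$, we use two identities valid for every constant $A\ne0$:

$$
w^3S=3A^2S^3w-2A^3S^4+(w-AS)^2(w+2AS)S,
$$

$$
S^4=\cos2p\,\Big\{(w-AS)\Big(z+\frac SA\Big)+ASz-\frac{Sw}{A}\Big\}-\partial_-(SCw)+SCf .
$$

The last two terms of the second identity have zero weak limit.

Apply the operation $[\,\cdot\,]$ to these identities and to (12), first for rational $A$. By continuity, the resulting relations and bounds hold for all $A$ outside a single null set of times. We may therefore set $A=sa$ with $a=a_i(\tau)$.

For this choice, (12) and (13) show that $[(w-AS)^2]$ and $[(z+S/A)^2]$ are $O(G)$. Since $w$ is bounded, both quadratic remainders above contribute $O(G)$. Equation (14) gives $1+\dot Y=(1-\dot Y)/a^2+O(G)$, and (15) then yields

$$
[S^4]=\frac{4(1-\dot Y)}{3a}+O(G),\qquad [w^3S]=\frac43sa^2(1-\dot Y)+O(G).
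$$

Differentiating the definition of $\mathcal D$ and inserting (18), we arrive at

$$
\begin{aligned}
\dot{\mathcal D}&=\dot J+\Big(\frac{N^2}2-4b\Big)\dot N+2b^2\dot{\tilde N}\\
&=\sum_iF_i(1-\dot Y_i)\Big(4a_i^2+\frac{4b^2}{a_i^2}-N^2+8b\Big)+O(G).
\end{aligned}
$$

The last factor in parentheses vanishes when $N=2(a_1+a_2)$ and $b=a_1a_2$. By (13) it is $O(G)$. The same calculation holds for $q$, so $|\dot G|\lesssim G$. Since $G$ is Lipschitz and $G(\tau_*)=0$, Gronwall's inequality gives $G=0$.

**Step 6: the equations of motion.** Now $m$ and $\tilde m$ are step functions, and $\tilde a_i=1/a_i$. Testing (2) with a cutoff around one curve gives $\dot a_i=-F_i(1-\dot Y_i)$. With $a_i=e^{-\xi}$, this relation and (14) become

$$
\dot Y_i=\tanh\xi,\qquad \frac{d}{d\tau}\sinh\xi=F_i .
$$

The positions and velocities at $\tau_*$ are fixed by (16). Thus (11) holds beyond $\tau_*$, a contradiction. It therefore holds on $[0,T]$ for every convergent subsequence, which proves (ii).

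Choosing the sign $s$ pointwise in (12) gives $n/a+a\tilde n\ge2|\Gamma(p)_x|$. A jump of the limiting field by $k\pi$ thus requires $a_i\tilde a_i\ge k^2$, so each separate jump is $\pm\pi$. Away from the particles, the variation of $\Gamma(p)$ tends to zero. The same is true of $q$, and the boundary values in (10) give (i). ∎

## V. PHASE LAWS FOR COLLISIONS

Let the pair $\{1,3\}$ come from the left and the pair $\{2,4\}$ from the right. By (10), these are an $H_{\{+\}}$- and a $V_{\{+\}}$-soliton. The other signs follow from the symmetries $\phi\to-\phi$ and $\psi\to-\psi$.

Give both pairs the excitation $\eta>0$, and give them the rapidities $\pm\beta$ with $\beta>0$. Before they interact, their crossings lie on the lines $y=\pm(\tau-\tau_0)\tanh\beta$. We take $\tau_0$ so large that the pairs are disjoint for $\tau\le0$.

The packet $\psi$ carried by $H$ has the sign of $y_3-y_1$. The packet $\phi-\pi$ carried by $V$ has the sign of $y_4-y_2$. We define the phases $\theta_1$ and $\theta_2$ by requiring these two signs to be those of

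$$
\sin\big(\theta_{1,2}+\pi(\tau-\tau_0)/T_{1/2}\big).
$$

A *contact* is a crossing of the two middle particles. At each contact the pairs exchange a member. By Theorem 1, the composition of the outgoing pairs determines the outcome of the field collision:

- **Capture.** The outgoing pairs are $\{1,2\}$ and $\{3,4\}$. Across the first, $(\phi,\psi)$ changes by $(\pi,\pi)$, so it is an oscillating $D$-soliton. The second is a neutral oscillating lump that carries away the surplus energy.
- **Scattering.** Each outgoing pair contains one particle of each field. The changes of $(\phi,\psi)$ are $(\pi,0)$ and $(0,\pi)$, so an $H$- and a $V$-soliton emerge.

Let $\mathcal E$, $\Pi$ and $\Delta$ refer to the incoming left pair. Put $E_0=\cosh\max(\beta-\eta,0)$, and define $P>0$ by

$$
E(P)\equiv\cosh(\beta+\eta)-\frac{\theta_1}{\pi}\Delta\pmod\Delta,\qquad E_0<E(P)<E_0+\Delta . \tag{19}
$$

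This is possible except for one value of $\theta_1$ modulo $\pi$. Finally, put

$$
g(u)=u\sqrt{1-\frac4{\mathcal E^2-u^2}} .
$$

**Theorem 2.**

*(a) Equal phases. Let $\theta_2=\theta_1$. Apart from finitely many phases, the orbit is regular, and capture occurs if and only if*

$$
g(2P-\Pi)>E(P)-1. \tag{20}
$$

*Otherwise the solitons scatter. The values of $P$ that give capture form a single, possibly empty, interval. Both outcomes occur whenever $\beta<\eta$.*

*(b) Opposite phases. Let $\theta_2=\theta_1+\pi$. Apart from finitely many phases, the orbit is regular and the solitons scatter.*

*(c) Slow collisions. Fix $\eta$ and $\vartheta=\theta_1-\theta_2$, with $\cos\vartheta\ne0$. For small $\beta$, and for all $\theta_1$ outside a set of measure $O(\sqrt\beta)$, the orbit is regular. It gives capture if $\cos\vartheta>0$ and scattering if $\cos\vartheta<0$. In particular, for independent uniform phases each outcome has limiting probability $1/2$ as $\beta\to0$.*

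*(d) Fast collisions. If $\beta\ge(1+\sqrt2)\eta$, every regular orbit gives scattering. This also holds for unequal excitations, with $\eta$ the larger one.*

*Proof of (a) and (b).* In both cases the set of four positions is symmetric under $y\to-y$. For equal phases, the mirror image of a particle belongs to the other field. For opposite phases, it belongs to the same field.

A contact exchanges a particle with its mirror image. Capture is therefore impossible in case (b). In case (a), it occurs exactly when the number of contacts is odd.

The arcs of the incoming left pair have

$$
h_k=\cosh(\beta+\eta)+\Delta(k-\theta_1/\pi),
$$

and an arc reaches $y=0$ with $E(P)=h_k$. If $\beta\le\eta$, every arc attains its top, so the first contact lies on the first arc with $h_k>1$. If $\beta>\eta$, the edge advances monotonically, so the contact lies on the arc that starts in $(-\Delta,0)$. Both cases give (19), with $P_-<P<P_+$.

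At any contact, let $Q$ be the momentum of the leftmost particle. If $Q\le0$, Lemma 2 shows that this contact is the last. If $Q\ge0$, the time-reversed lemma shows that it is the first. Hence there are at most two contacts.

At the first contact, $Q=\Pi-P$. Afterwards, the left pair has energy $\mathcal E$ and momentum $\Pi-2P$.

Suppose $Q>0$. The members of the new left pair have momenta of opposite signs, so its later arcs attain their tops. By (9), the next top is at

$$
y=E(P)-1-g(2P-\Pi).
$$

If this is positive, a second contact occurs, and it is transversal. If it is negative, then $g(2P-\Pi)>0$, the later tops are lower still, and the pairs separate. This is criterion (20).

Suppose $Q\le0$. There is then exactly one contact, and we must check that (20) holds. Since $P_-<Q\le0$, we have $\beta<\eta$, so $E(P)-1<\Delta$. Moreover,

$$
\Pi\le2P-\Pi\le2\sinh\eta\cosh\beta .
$$

The function $g$ equals $\Delta$ at both ends of this interval. It is concave for $u>0$, because its square-root factor is decreasing and concave. Thus $g(2P-\Pi)\ge\Delta$, which gives (20).

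Inequality (20) fails strictly for $P\le\Pi/2$. For $P>\Pi/2$, the difference of its two sides is strictly concave. Its solutions therefore form an interval, and equality holds for at most two values of $P$, which we exclude. At all remaining phases, the contacts are transversal and occur when the pairs have positive length. The orbit is therefore regular.

Finally, if $\beta<\eta$, direct calculation gives $E(\Pi)<1+\Delta$. The range in (19) then contains both values $P<\Pi/2$ and values $P>\Pi$, so both outcomes occur.

*Proof of (c).* Consider an inner arc of each pair. Let $\Lambda=(\Lambda^\tau,\Lambda^y)$ be the centre of the left arc minus the centre of the right arc. The largest overlap of the two complete hyperbolas is

$$
\Phi(\Lambda)=\Lambda^y-2E(\Lambda^\tau/2).
$$

Match each left arc with the right arc nearest in time. Matched arcs have $\Lambda^\tau=2d$, where

$$
2|d|=\frac{T_{1/2}}{\pi}\operatorname{dist}(\vartheta,\pi\mathbb Z)<\frac{T_{1/2}}2 .
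$$

Their overlap grows by $2\Delta$ from one match to the next. Its first nonnegative value $\Phi_0$ is uniformly distributed in $[0,2\Delta)$ as $\theta_1$ varies. We discard the phases with $\Phi_0<\beta^{3/2}$, which have measure $O(\sqrt\beta)$.

Unmatched arcs have $|\Lambda^\tau|\ge T_{1/2}-2|d|$. This exceeds $2|d|$ by a margin that stays positive as $\beta\to0$, so they cannot meet earlier. The first contact thus joins the matched arcs with overlap $\Phi_0$. Their momenta at contact are $d\pm\epsilon/2$, where $\epsilon>0$ and

$$
\Phi_0=E(d+\epsilon/2)+E(d-\epsilon/2)-2E(d).
$$

Hence $\Phi_0\asymp\epsilon^2$ and $\beta\ll\epsilon\ll1$. Since $|d|<\frac12\sinh\eta\cosh\beta$, this point lies on the parts of both hyperbolas that are actually traversed.

At the contact, $\Lambda$ is the sum of the vectors $(P_i,E(P_i))$ of the two middle particles. It is therefore unchanged by their exchange. Put $v=d/E(d)$. The left pair loses momentum $\epsilon$ and energy $v\epsilon+o(\epsilon)$, and the right pair gains the same amounts. By (9), their new step vectors are

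$$
\mathbf s_{L,R}=\big(T_{1/2}\mp\epsilon v\coth\eta,\ \mp\epsilon\tanh\eta\big)+o(\epsilon).
$$

The two current arcs move apart. Any later combination of arcs has centre difference $\Lambda+k\mathbf s_L-l\mathbf s_R$, with $k,l\ge0$ and $k+l\ge1$. We have $|2d+(k-l)T_{1/2}|\ge2|d|$, and convexity gives $2E(u/2)\ge2E(d)+|v|(|u|-2|d|)$. Therefore

$$
\Phi(\Lambda+k\mathbf s_L-l\mathbf s_R)\le\Phi_0-(k+l)\,\epsilon\,\big(\tanh\eta-v^2\coth\eta+o(1)\big),
$$

uniformly in $k$ and $l$. The right side is negative, because $|v|$ stays below $\tanh\eta$ by a fixed margin and $\Phi_0=O(\epsilon^2)$. There is exactly one contact, and the orbit is regular.

A single contact gives capture precisely when the two middle particles belong to different fields. This means that the two packets have the same sign. On matched arcs, that is equivalent to $\cos\vartheta>0$. Integration over $\vartheta$, with dominated convergence, gives the probability $1/2$.

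*Proof of (d).* By convexity of $E$, the length of an incoming pair is at most

$$
\sqrt{4\cosh^2\eta+\Pi^2}-\sqrt{4+\Pi^2}\le2(\cosh\eta-1).
$$

At the first contact, all four particles are therefore within this distance of the contact point.

Put $k=\sinh(\beta-\eta)$. At that instant, particles 1 and 3 have momenta at least $k$, and particles 2 and 4 have momenta at most $-k$. Since $|\dot P_i|\le1$, each particle keeps its direction for a time $k$. During that time it travels at least

$$
E(k)-1\ge\cosh(\sqrt2\eta)-1>2(\cosh\eta-1).
$$

Shortly before this time has elapsed, both original pairs have passed the contact point, and all four particles are moving away from it. Lemma 2 and its mirror image exclude any further contact. ∎

For equal and uniformly distributed phases, $E(P)$ is uniform on the interval in (19). If the capture window is $(P_a,P_b)$, the capture probability is thus exactly $\big(E(P_b)-E(P_a)\big)/\Delta$.

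Criterion (20) also determines the critical speed at weak excitation. Put $\beta=r\eta$ and $P=\beta(1+u)$, and let $\eta\to0$. After division by $\beta^2/2$, the two sides of (20) converge uniformly to those of

$$
4u\sqrt{1+r^{-2}-u^2}>(1+u)^2 .
$$

For $r\ge1$, the limiting admissible range is $|u|<1/r$, and it contains every solution of this inequality. The case $r<1$ is covered by part (a). Hence, for fixed $r$ and small $\eta$, the equal-phase window is nonempty if $r<r_c$ and empty if $r>r_c$, where

$$
r_c^{-2}=\min_{u>0}\Big[u^2-1+\frac{(1+u)^4}{16u^2}\Big],\qquad r_c\approx1.42 . \tag{21}
$$

The phase dependence can also be stated for small initial disturbances, which is the setting of Ref. [1].

**Corollary.** *Let $\delta>0$. For all $\alpha<2$ sufficiently close to 2, there are two initial data within $\delta$ in $H^2\times H^1$ of the same undisturbed, approaching $H$–$V$ pair, such that one gives capture and the other gives scattering. They differ only by a shift of $\pi$ in the phase of the packet carried by $V$.*

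*Proof.* Take $0<\beta<\eta$, and choose $\theta_1$ in the capture window of Theorem 2(a). Compare $\theta_2=\theta_1$ with $\theta_2=\theta_1+\pi$. Choose $\tau_0$ so that the members of each pair cross at $\tau=0$.

The data (10) then differ from those with $\eta=0$ only through the rapidity shifts $\pm\eta$. Their distance from the undisturbed pair is $O(\eta)+O(\kappa)$. Choose $\eta$ small, then $\kappa$ small, and apply Theorems 1 and 2. ∎

## VI. SUMMARY AND CONCLUSIONS

We proved that, as $\alpha\to2$, collisions of excited solitons in the double field sine-Gordon system follow a four-particle string dynamics. The identity (5) prevents radiation from building up, and the function $Z$ tracks each half-kink through a collision.

In this limit, the uncertainty observed in Ref. [1] obeys explicit laws. Equal phases give the capture window (20), and opposite phases give scattering. Slow collisions are decided by the sign of $\cos(\theta_1-\theta_2)$, so the two outcomes become equally likely for random phases, however small the excitation energy is. Capture disappears once the collision rapidity reaches $(1+\sqrt2)\eta$.

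The weak phase dependence reported near $\alpha=2$ in Ref. [1] was found at fixed packet amplitude. The packet energy then vanishes together with $\omega_o^2$. At fixed packet energy, the phase dependence survives the limit.

The proof does not quantify how close $\alpha$ must be to 2, so it does not cover the intermediate couplings simulated in Ref. [1]. The packets considered here can have arbitrarily small energy and initial size, but their amplitude approaches $\pi/2$ during each oscillation. Packets that remain small throughout, and the behaviour as $t\to\infty$ at fixed $\alpha$, are not treated.
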